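\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rs}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\price}{price}
\DeclareMathOperator{\obj}{obj}
\DeclareMathOperator{\lines}{lines}

\title{Maximum Exposure with Arbitrary Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{max-exposure} problem, we are given points and $n$ axis-aligned rectangles in the plane, and we delete $k$ rectangles to leave as many points as possible uncovered. Kumar, Sintos and Suri showed that the \emph{dense vs random} conjecture rules out an $O(n^{1/4-\eps})$-approximation, even when each point lies in only two rectangles. For general rectangles, they obtained an $O(k)$-approximation by deleting $k^2$ of them. We give deterministic polynomial-time algorithms that delete at most $k$. For arbitrary rectangles, the approximation ratio is $\min\{2k+1,\, n^{1/3+o(1)}\}$. If each point lies in at most $\Delta$ rectangles, the ratio is $O(\Delta^2 n^{1/4+\eps})$. Under the conjecture, the optimal exponent is therefore exactly $1/4$ whenever $2\le\Delta\le n^{o(1)}$.
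\end{abstract}

\section{Introduction}

Let $P$ be a set of $m$ points and $\rs$ a family of $n$ axis-aligned rectangles in the plane. A point becomes \emph{exposed} once all the rectangles containing it have been deleted. For $Q\subseteq P$, let $\cost(Q)$ be the number of rectangles that contain a point of $Q$. Given a budget $k$, the \emph{max-exposure} problem asks for a largest set $Q$ with $\cost(Q)\le k$. We write $m^*$ for the size of this set. The \emph{depth} of a point is the number of rectangles containing it.

Kumar, Sintos and Suri~\cite{KSS} introduced the problem to measure how much coverage a network of sensors or facilities can lose through $k$ failures. They observed that it contains the densest $k$-subgraph problem on bipartite graphs: the vertices become thin vertical and horizontal rectangles, and each edge becomes a point of depth two. From this they deduced that no polynomial-time algorithm has ratio $O(n^{1/4-\eps})$, assuming the dense vs random conjecture~\cite{CDM}. Their greedy algorithm has ratio $O(k^2)$ with $k$ deletions, or ratio $O(k)$ with $k^2$ deletions. This leaves a wide gap. The hard instances have $k\approx\sqrt n$, where the first ratio is linear in $n$ and the second guarantee allows every rectangle to be deleted.

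The underlying question is whether rectangles behave like graphs or like hypergraphs. Max-exposure is a densest $k$-subhypergraph problem in which a point of depth $r$ is a hyperedge of size $r$. Known exponents for that problem are much larger than $1/4$ already at $r=3$, and they grow with $r$. We show that rectangles stay close to graphs at every depth. All our algorithms are deterministic and delete at most $k$ rectangles.

\begin{itemize}
\item For arbitrary rectangles, we give an $n^{1/3+o(1)}$-approximation in polynomial time (Theorem~\ref{thm:third}). We also give a simple $(2k+1)$-approximation (Theorem~\ref{thm:k}).

\item For points of depth at most $\Delta$, we give an $O(\Delta^2n^{1/4+\eps})$-approximation for every fixed $\eps>0$ (Theorem~\ref{thm:quarter}). For $\Delta=n^{o(1)}$, and in particular for rectangles of bounded ply, the exponent matches the lower bound of~\cite{KSS}. It also matches the best exponent known for densest $k$-subgraph itself.
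\end{itemize}

For unrestricted depth we do not close the gap between the exponents $1/4$ and $1/3$.

Both main algorithms first reduce the input to a bipartite graph on the rows and columns of a grid. A dense subgraph of this graph need not be a good solution, since its edges may lie in many rectangles other than their rows and columns. The first algorithm takes a suitable run of columns from a single row. We show that such a run can be combined with a substantial part of the optimal rows at nearly the optimal cost, after which the rows can be chosen by dynamic programming. The second algorithm collects dense subgraphs even if they are expensive. If it finds many, some small window of the grid contains a good solution. If it finds few, their union is a much smaller instance that retains most of the optimum.

\subparagraph{Related Work}
For densest $k$-subgraph, Feige, Kortsarz and Peleg~\cite{FKP} obtained an exponent slightly below $1/3$. Bhaskara, Charikar, Chlamt\'a\v{c}, Feige and Vijayaraghavan~\cite{BCCFV} improved the ratio to $O(n^{1/4+\eps})$. We borrow from both papers. Growing a solution in two steps from one vertex is an idea from~\cite{FKP}, and the \emph{backbone} and \emph{hair} steps of Section~\ref{sec:quarter} come from~\cite{BCCFV}. The new work lies in paying for the remaining rectangles, which also requires a different analysis of those steps. Manurangsi~\cite{Man} proved almost-polynomial hardness of approximation for densest $k$-subgraph under the Exponential Time Hypothesis.

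Chlamt\'a\v{c} et al.~\cite{CDKKR} gave a ratio of roughly $n^{0.698}$ for $3$-uniform hypergraphs, and Taylor~\cite{Tay} treated larger hyperedges. Minimizing the cost of exposing a prescribed number of points is the min-union problem, which has an $O(m^{1/4+\eps})$-approximation in any set system~\cite{CDM}. In geometric settings, max-exposure has a PTAS for translates of one rectangle~\cite{KSS}. Ran and Zhang~\cite{RZ} studied min-union for unit squares with the roles of points and squares exchanged.

Section~\ref{sec:budget} gives the $(2k+1)$-approximation and shows how to repair a small violation of the budget. Section~\ref{sec:grid} describes the reduction to a grid. Section~\ref{sec:third} treats arbitrary rectangles, and Section~\ref{sec:quarter} treats points of small depth.

\section{Staying Within the Budget}
\label{sec:budget}

We assume $1\le k\le n$, $n\ge2$ and $m^*\ge1$. Logarithms are to base two. The $x$-coordinates of the vertical sides divide the $x$-axis into at most $4n+1$ points and open intervals. By numbering these pieces, and doing the same for the $y$-axis, we may assume that $P$ is a multiset in $\{1,\dots,4n+1\}^2$ and that all sides have half-integer coordinates. We use the following fact repeatedly.
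\begin{quote}
$(\ast)$ Given a multiset of $s$ numbers and $q>0$, the line can be cut into at most $s/q+1$ intervals, each with at most $q$ of the numbers in its interior.
\end{quote}
Indeed, it suffices to cut at every $(\lfloor q\rfloor+1)$-th number in sorted order.

\subsection{\boldmath A $(2k+1)$-approximation}

As a warmup, consider the horizontal sides of the rectangles deleted by an optimal solution. They cut the plane into at most $2k+1$ slabs, one of which contains at least $m^*/(2k+1)$ exposed points. We guess this slab among $O(n^2)$ candidates. We discard the points outside it, and the points lying in a rectangle with a horizontal side in its interior. The exposed points of the slab all survive.

What remains is a one-dimensional instance, which can be solved exactly~\cite{KSS}. A dynamic program chooses points from left to right, and each chosen point pays for the intervals that contain it but not the previous chosen point. This proves the following.

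\begin{theorem}
\label{thm:k}
Max-exposure with axis-aligned rectangles has a polynomial-time $(2k+1)$-approximation.
\end{theorem}

\subsection{Repairing a Violated Budget}

Our main algorithms will overspend by a small factor. We cannot simply trim their output, because a single point may have depth close to $k$. Instead, we restrict the instance in advance to a region where the optimum has budget to spare.

\begin{lemma}
\label{lem:budget}
Let $\lambda,\gamma\ge1$. Suppose that, for every budget $k$ and every instance with at most $n$ rectangles and depth at most $\Delta$, an algorithm finds at least $m^*/\gamma$ points of cost at most $\lambda k$. Then $O(n^4)$ calls to it give an $O(\gamma\lambda^2\log n)$-approximation of cost at most $k$ on these instances.
\end{lemma}

\begin{proof}
Let $\rs^*$ be an optimal set of $k$ rectangles and $P^*$ the set it exposes. For nonempty $Q\subseteq P^*$, let $k(Q)$ count the rectangles of $\rs^*$ that miss at least one point of $Q$. A rectangle \emph{splits} $Q$ if it contains some but not all of its points. Every such rectangle is counted by $k(Q)$. Call $Q$ \emph{good} if at most $k(Q)/\lambda$ rectangles split it. We claim that $P^*$ can be partitioned into $O(\lambda^2\log n)$ good sets.

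Start with $Q=P^*$. If $k(Q)=0$, then $Q$ is good. Otherwise apply $(\ast)$, with $q=k(Q)/(16\lambda)$, to the vertical sides and to the horizontal sides of the $k(Q)$ rectangles. The resulting grid divides $Q$ into $O(\lambda^2)$ parts, each split by at most $k(Q)/(8\lambda)$ rectangles. A part $Q'$ that is not good therefore has $k(Q')<k(Q)/8$.

Let $Q''$ be the union of these bad parts, and suppose it is nonempty. A rectangle that misses a point of $Q''$ misses one of four extreme points of $Q''$, one for each axis direction. These points lie in at most four bad parts, so $k(Q'')<k(Q)/2$. Repeating with $Q''$ proves the claim.

Now try every box $B$ with integer corners in $\{1,\dots,4n+1\}^2$. Delete the rectangles containing $B$, and let $k_B$ be the budget that remains. If $k_B\ge0$, run the given algorithm on $P\cap B$ and the remaining rectangles, with budget $\lfloor k_B/\lambda\rfloor$. (Budget zero is trivial.) The total cost is at most $k$. If $B$ is the bounding box of the largest good set $Q$ in the partition, then $k_B=k(Q)$, and $Q$ is feasible for this call.
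\end{proof}

\section{Reduction to a Grid}
\label{sec:grid}

We fix the parameters
\[
\ell=\lceil(\log n)^{1/4}\rceil,\qquad b=\lceil(4n+1)^{1/\ell}\rceil,\qquad \eta=2(2b\ell)^2,\qquad N=\eta n,\qquad K=\eta k .
\]
Both $\eta$ and $(\log n)^{O(\ell^2)}$ are $n^{o(1)}$.

A \emph{grid instance} has an ordered set $X$ of at most $N$ \emph{columns}, an ordered set $Y$ of at most $N$ \emph{rows}, a set of \emph{cells} $E\subseteq X\times Y$, and a real \emph{target} $T\ge1$. The columns come with successively finer partitions into intervals, at levels $0,\dots,I$. Level $0$ is a single interval, and level $I$ consists of single columns. The rows have such partitions at levels $0,\dots,J$, and $I,J\le\ell$.

A \emph{box of type $(i,j)$} is the product of a level-$i$ interval of columns and a level-$j$ interval of rows. Its price is an integer $c_{ij}\ge0$ that depends only on its type. For $F\subseteq E$, let $\price(F)$ be the total price of the boxes meeting $F$. We require $\price(E)\le N$.

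The instance is \emph{$A$-rich} if there is a set $E^*\subseteq E$ such that
\begin{itemize}
\item $|E^*|\ge AT$ and $\price(E^*)\le K$, and
\item $E^*$ occupies at most $\min\{K,T\}$ columns and at most $\min\{K,T\}$ rows.
\end{itemize}
The task is to find at least $T$ cells whose price is not much more than $K$.

\begin{lemma}
\label{lem:grid}
Let $A,\lambda\ge1$. Suppose an algorithm finds at least $T$ cells of price at most $\lambda K$ in every $A$-rich grid instance in which each single cell has price at most $2\Delta$. Then, for a max-exposure instance of depth at most $\Delta$, polynomially many calls to it give at least $m^*/(An^{o(1)})$ points of cost at most $\lambda n^{o(1)}k$.
\end{lemma}

\begin{proof}
We use the standard canonical decomposition from range searching~\cite{dB}, with branching factor $b$. For $0\le i\le\ell$, divide $\{1,\dots,b^\ell\}$ into $b^i$ equal intervals of level $i$. Every integer interval is a disjoint union of at most $2b\ell$ of these. Hence every rectangle decomposes into at most $\eta/2$ disjoint boxes.

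Let the price of a box be the number of rectangles that use it in their decomposition, rounded up to a power of two if it is nonzero. For a point set $Q$, the boxes meeting $Q$ have total price between $\cost(Q)$ and $\eta\cost(Q)$. For a single point, the total is at most $2\Delta$.

We now discard points in three steps. Each guess is implemented by trying all possibilities, and at the end we return the largest set that meets the claimed cost bound. Let $P^*$ denote the surviving part of a fixed optimal solution.

\emph{Step 1.} Guess $m^*$ and discard the points of depth greater than $k$. Each location now holds at most $m^*$ points. Discard the locations holding fewer than $m^*/(2(4n+1)^2)$ points, which loses at most half of $P^*$. The sizes of all nonempty unions of locations now lie in $O(\log n)$ ranges $[w,2w)$, where $w$ is a power of two.

\emph{Step 2.} Classify the points by the prices of the $(\ell+1)^2$ boxes containing them. There are $(\log n)^{O(\ell^2)}$ classes. Guess the class with the most points of $P^*$ and keep only that class. All nonempty boxes of type $(i,j)$ now have the same price $c_{ij}$. Since $P^*$ is nonempty, $\sum c_{ij}\le K$.

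\emph{Step 3.} We coarsen the grid for as long as its finest boxes are inexpensive. Let $u>0$ be a parameter fixed below, and start with $I=J=\ell$. In each round, a \emph{cell} is a nonempty box of type $(I,J)$. Group the cells by their number of points, and guess the range $[w,2w)$ whose cells hold the most points of $P^*$. Keep only those cells, and set $T=u/w$. Then do the following.
\begin{itemize}
\item If $I>0$ and $c_{Ij}\le K/T$ for all $j\le J$, \emph{retire} these types and decrease $I$ by one.
\item Otherwise, if $J>0$ and $c_{iJ}\le K/T$ for all $i\le I$, retire these types and decrease $J$ by one.
\item Otherwise stop.
\end{itemize}
There are at most $2\ell+1$ rounds. Thus the three steps try $mn^{o(1)}$ combinations of guesses, and the right one leaves $|P^*|\ge m^*/\Gamma$, for an explicit $\Gamma=n^{o(1)}$ independent of $u$. We take $u=m^*/(2A\Gamma)$.

The final cells, the rows and columns they occupy, and the unretired types form our grid instance. If $T\le1$, let $F$ be any one cell; its price is at most $K$. Suppose then that $T>1$, and let $E^*$ be the set of cells meeting $P^*$. We have $\price(E)\le N$, $\price(E^*)\le K$, and $|E^*|\ge m^*/(2w\Gamma)=AT$.

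If $I=0$, there is only one column. If $I>0$, the stopping rule gives a type $(I,j)$ with $c_{Ij}\ge\max\{1,K/T\}$. Different columns need different boxes of this type. So $E^*$ occupies at most $\min\{K,T\}$ columns, and $E$ occupies at most $N$. The same holds for rows. The instance is therefore $A$-rich, and the given algorithm finds a set $F$ of at least $T$ cells.

In both cases, the cells of $F$ hold at least $u$ points. Order these points so that every cell of every round is consecutive, which is possible because the cells are nested. Let $Q$ consist of the first $\lceil u\rceil$ points. Consider a type retired in a round whose target was $T'=u/w'$. The set $Q$ meets at most $T'+1$ cells of that round, each lying in one box of the type. These boxes have total price at most $(T'+1)\min\{K/T',K\}\le2K$. Hence
\[
\cost(Q)\le\price(F)+2(\ell+1)^2K\le\lambda n^{o(1)}k. \qedhere
\]
\end{proof}

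\section{\boldmath An $n^{1/3+o(1)}$-approximation Algorithm}
\label{sec:third}

For a set of columns $S$, let $S_i$ be the set of level-$i$ intervals meeting $S$. Define $Z_j$ in the same way for a set of rows $Z$. Our solutions have the form $E\cap(S\times Z)$, and we bound their price in two ways. The first bound holds for all $S$ and $Z$:
\begin{equation}
\label{eq:product}
\price\bigl(E\cap(S\times Z)\bigr)\le\sum_{i,j}c_{ij}\,|S_i|\,|Z_j| .
\end{equation}

For the second bound, apply $(\ast)$ with $q=K$ to the vertical sides of the boxes meeting $E$, counting each side as often as the price of its box. This cuts $X$ into at most $3N/K$ intervals, which we call \emph{slabs}. The boxes with a vertical side in the interior of a slab $S$ have total price at most $K$. Any other box that meets a cell in the slab spans its whole width. Therefore, for a slab $S$,
\begin{equation}
\label{eq:slab}
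\price\bigl(E\cap(S\times Z)\bigr)\le K+\sum_{i,j}c_{ij}\,|Z_j| .
\end{equation}

Once $S$ is fixed, each bound charges a fixed integer for every row interval that $Z$ meets. These intervals form a tree. We can thus maximize $|E\cap(S\times Z)|$, subject to a polynomial limit on either bound, by the usual knapsack dynamic program on a tree. It remains to find a good $S$.

Let $X(y)$ be the set of columns with a cell in row $y$. Put $\Lambda=(2\log N+1)^{\ell+1}=n^{o(1)}$ and $K'=32\Lambda K$. Algorithm~\ref{alg:seed} tries the slabs, and then tries runs of columns taken from a single row.

\begin{algorithm}[ht]
\begin{enumerate}
\item For each slab $S$, find the best $Z$ for which the bound~\eqref{eq:slab} is at most $2K$.
\item Try every row $y$, every integer $1\le z\le N$, and every sequence $k_0,\dots,k_J$ of powers of two between $1$ and $2N$. Define $\sigma_i=\sum_jc_{ij}k_j$ and $\sigma(S)=\sum_i\sigma_i|S_i|$. If $\sum_i\sigma_i\le K'$, do the following.
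\begin{enumerate}
\item Start with $X(y)$. While an interval of some level $i$ contains at least one but fewer than $z\sigma_i/(2K')$ of the remaining columns, remove those columns.
\item Divide the remaining columns, from left to right, into maximal runs $S$ with $\sigma(S)\le3K'$.
\item For each run $S$, find the best $Z$ for which the bound~\eqref{eq:product} is at most $3K'$.
\end{enumerate}
\item Return the largest set $E\cap(S\times Z)$ found.
\end{enumerate}
\caption{Seed-Row}
\label{alg:seed}
\end{algorithm}

The algorithm runs in polynomial time, and its output has price at most $3K'$.

\begin{lemma}
\label{lem:seed}
If the instance is $A$-rich with $A\ge32\Lambda\bigl((\ell+1)N\bigr)^{1/3}$, then \emph{Seed-Row} returns at least $T$ cells.
\end{lemma}

\begin{proof}
Suppose Step~1 finds fewer than $T$ cells. Let $Y^*$ be the set of rows occupied by $E^*$. Since $\sum c_{ij}|Y^*_j|\le\price(E^*)\le K$, the choice $Z=Y^*$ is feasible for every slab. Summing over the slabs gives
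\begin{equation}
\label{eq:degree}
\sum_{y\in Y^*}|X(y)|\le 3TN/K .
\end{equation}

\emph{Choosing the rows.} For a row interval $v$, let $e(v)$ be the number of cells of $E^*$ in its rows. Classify the rows of $Y^*$ by the values $\lfloor\log e(v)\rfloor$ of the $J+1$ intervals containing them. There are at most $\Lambda$ classes. Let $Z$ be a class whose rows hold $e\ge|E^*|/\Lambda$ cells of $E^*$, and let $k_j$ be $|Z_j|$ rounded up to a power of two. The intervals in $Z_j$ are disjoint and their values $e(v)$ agree within a factor of two. Thus
\[
k_j\,e(v)\le4|E^*|\le4\Lambda e\qquad\text{for every }v\in Z_j .
\]

Let $X^*(y)$ be the set of columns with a cell of $E^*$ in row $y$, and put $d(y)=|X^*(y)|$. For $v\in Z_j$, let $b_{ij}(v)$ count the boxes of type $(i,j)$ with row interval $v$ that meet $E^*$. For $y\in v$ we have $|X^*(y)_i|\le b_{ij}(v)$. It follows that
\begin{equation}
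\label{eq:sigma}
\sum_{y\in Z}d(y)\,\sigma(X^*(y))
\le\sum_{i,j}c_{ij}\sum_{v\in Z_j}k_j\,e(v)\,b_{ij}(v)
\le4\Lambda e\cdot\price(E^*)\le\frac{eK'}{8}.
\end{equation}
In words, the optimal columns of a typical row are affordable together with all of $Z$.

\emph{Choosing the seed.} Call a column \emph{popular} if it has at least $e/(8T)$ cells of $E^*$ in the rows $Z$. As $E^*$ occupies at most $T$ columns, the unpopular columns hold at most $e/8$ such cells. Pick $y\in Z$ with probability $d(y)/e$, and consider four conditions:
\begin{enumerate}
\item[(i)] $\sigma(X^*(y))\le K'$;
\item[(ii)] $|X(y)|/d(y)\le24TN/(Ke)$;
\item[(iii)] $d(y)\ge e/(8K)$;
\item[(iv)] at least half of the columns in $X^*(y)$ are popular.
\end{enumerate}
The first three each fail with probability at most $1/8$, by \eqref{eq:sigma}, \eqref{eq:degree} and $|Z|\le K$ respectively. The last fails with probability at most $1/4$. Fix a row $y$ satisfying all four. Let $V$ be the set of popular columns in $X^*(y)$, and consider Step~2 with this $y$, these $k_j$, and $z=|V|\ge d(y)/2$. Note that $\sum_i\sigma_i\le\sigma(V)\le K'$.

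\emph{Counting the runs.} Step~2(a) empties each interval at most once, so it removes at most $z\sigma(V)/(2K')\le z/2$ columns of $V$. By (iii), the remaining set $S'$ has at least $e/(32K)$ popular columns. At each level we have $|S'_i|\cdot z\sigma_i/(2K')\le|X(y)|$, and hence
\[
\sigma(S')\le4(\ell+1)K'\,|X(y)|/d(y).
\]
Adding one column increases $\sigma$ by at most $K'$, so each run but the last has $\sigma>2K'$. An interval that a run shares with an earlier run contains the first column of the later one, so shared intervals contribute at most $K'$. Each run but the last thus adds more than $K'$ to $\sigma(S')$. By (ii), the number of runs is at most
\[
\frac{\sigma(S')}{K'}+1\le5(\ell+1)\frac{|X(y)|}{d(y)}\le\frac{120(\ell+1)TN}{Ke}.
\]

Let $S$ be the run with the most popular columns. Our set $Z$ is feasible for it in Step~2(c), because $\sum c_{ij}|S_i||Z_j|\le\sigma(S)\le3K'$. Using $e\ge AT/\Lambda$, we conclude that
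\[
|E\cap(S\times Z)|\ge\frac{e}{32K}\cdot\frac{Ke}{120(\ell+1)TN}\cdot\frac{e}{8T}
=\frac{e^3}{30720(\ell+1)T^2N}\ge T. \qedhere
\]
\end{proof}

We can therefore apply Lemma~\ref{lem:grid} with $A=n^{1/3+o(1)}$ and $\lambda=96\Lambda$. Lemma~\ref{lem:budget} then restores the budget at a further loss of $n^{o(1)}$, and we obtain the following.

\begin{theorem}
\label{thm:third}
Max-exposure with $n$ arbitrary axis-aligned rectangles has a deterministic polynomial-time $n^{1/3+o(1)}$-approximation.
\end{theorem}

\section{A Tight Exponent for Small Depth}
\label{sec:quarter}

We now assume that each cell has price at most $2\Delta$. Replace every box of type $(i,j)$ that meets $E$ by $c_{ij}$ copies, and add every row and every column as a further rectangle. We call these rectangles \emph{objects}, and we call rows and columns \emph{lines}. For $F\subseteq E$, let $\obj(F)$ and $\lines(F)$ count the objects and the lines that meet $F$. Clearly $\price(F)\le\obj(F)$.

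In this section we triple $N$ and $K$. Then there are at most $N$ objects, $\obj(E^*)\le K$, and each cell lies in at most $\delta=2\Delta+2$ objects. For a fixed $0<\eps<1$, let
\[
\beta=n^{\eps},\qquad L=\lfloor\log N\rfloor+1,\qquad \alpha=3(\beta^2L^3N)^{1/4},\qquad g=\lceil T/K\rceil,\qquad d=\alpha g .
\]
We will prove the following lemma.

\begin{lemma}
\label{lem:main}
If $36\delta L\le\alpha$ and the instance is $8L\alpha$-rich, then in $n^{O(1/\eps)}$ time we can find at least $T$ cells that meet at most $21\delta K$ objects.
\end{lemma}

If $T\le K$, any $\lceil T\rceil$ cells will do. So assume $T>K$. Then $gK\le2T$, and hence $|E^*|\ge4LdK$. By a \emph{solution} we mean a set of at least $gK$ cells meeting at most $21\delta K$ objects.

The algorithm will shrink $E$ and discard objects as it proceeds. We write $M$ for the current number of objects, where $K<M\le N$. We view $E$ as a bipartite graph on the lines. Every statement about a set of columns also applies with rows and columns exchanged.

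\subsection{Cheap Sets and Thick Sets}

A \emph{window} is the product of an interval of columns and an interval of rows. The geometry enters through one observation.

\begin{lemma}
\label{lem:window}
Let $F\subseteq E$ lie in a window $W$. At most $\delta\cdot\lines(F)$ objects meet $F$ without having a corner in the interior of $W$.
\end{lemma}

\begin{proof}
Mark one cell of $F$ in each line that $F$ occupies. An object of the stated kind spans the full width or the full height of $W$, so it contains a marked cell. Each marked cell lies in at most $\delta$ objects.
\end{proof}

Call a nonempty set $F$ \emph{cheap} if $|F|\le2gK$ and $\obj(F)\le7\delta|F|/g$. If we collect disjoint cheap sets until they hold at least $gK$ cells, their union has at most $3gK$ cells and is a solution.

We look for cheap sets with a procedure $\textsc{Peel}(S)$, where $S$ is a nonempty set of columns. Let $s=\lceil|S|/K\rceil$, and let $F$ be the set of cells in these columns. Apply the following rules, in a fixed order, for as long as they remove anything.
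\begin{enumerate}
\item[(P1)] If an object contains fewer than $g$ cells of $F$, remove these cells from $F$.
\item[(P2)] If a row contains fewer than $sg$ cells of $F$, remove these cells from $F$ and \emph{assign} them to that row.
\end{enumerate}

\begin{lemma}
\label{lem:cheap}
If $\textsc{Peel}(S)$ ends with $F\neq\emptyset$, we can find a cheap subset of $F$.
\end{lemma}

\begin{proof}
The set $F$ meets at most $\delta|F|/g$ objects, $|F|/g$ columns and $|F|/(sg)$ rows. Cut the grid into at most $s$ vertical strips, each with at most $K$ columns of $S$. A row of a strip has at most $K$ cells of $F$. We can therefore cut each strip horizontally into windows with between $gK$ and $2gK$ cells of $F$, except that the last window may have fewer.

We count occupied lines over all the windows. Each row is counted at most $s$ times, for a total of at most $|F|/g$. The last windows of the strips have at most $|F|/g$ columns in all. There are at most $|F|/(gK)$ other windows, each with at most $K$ columns. The total is at most $3|F|/g$.

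Each object has four corners. By Lemma~\ref{lem:window}, the sum of $\obj(F\cap W)$ over the windows is at most $4\delta|F|/g+3\delta|F|/g$. Hence one of the sets $F\cap W$ is cheap.
\end{proof}

The second kind of set may be expensive, and is useful only in quantity. Assume that
\begin{equation}
\label{eq:maxdeg}
\text{every line contains at most $gM/K$ cells of $E$.}
\end{equation}
Let $S$ be a nonempty set of at most $K$ columns. For $t\in\{1,2,4,\dots,2^{L-1}\}$, let $S[t]$ be the set of rows that have at least $t$ and fewer than $2t$ cells in the columns $S$. If
\[
t^2\,|S[t]|\ge g^2|S|\,M/K,
\]
we call $E\cap(S\times S[t])$ a \emph{thick} set with parameter $t$.

\begin{lemma}
\label{lem:thick}
From disjoint thick sets with at least $16LgM$ cells in total, we can find a solution.
\end{lemma}

\begin{proof}
Keep thick sets with the same parameter $t$ and the same orientation, holding at least $8gM$ cells. Let $F=E\cap(S\times S[t])$ be one of them. By~\eqref{eq:maxdeg}, we have $t\le gM/K$ and $t|S[t]|\le|F|\le|S|gM/K$. The latter inequality and thickness give $t\ge g$.

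Apply $(\ast)$ to the $4M$ corners of the objects. First cut the grid into at most $2t/g$ vertical strips, each with at most $4Mg/t$ corners in its interior. Then cut each strip into at most $2gM/(tK)$ windows, each with at most $4K$ corners in its interior. There are at most $4M/K$ windows in all.

A \emph{fragment} is a nonempty intersection of a thick set with a window. The set $F$ occupies at most $|F|/t$ rows and, by thickness, at most $tK|F|/(g^2M)$ columns. Its fragments $G$ therefore satisfy
\[
\sum_G\lines(G)\le\frac{2t}{g}\cdot\frac{|F|}{t}+\frac{2gM}{tK}\cdot\frac{tK|F|}{g^2M}=\frac{4|F|}{g}.
\]
Discard the fragments with $\lines(G)>8|G|/g$. At least half of the cells survive, so some window retains at least $gK$ cells.

Suppose one surviving fragment in this window has at least $gK$ cells. Its rows have at least $g/8$ cells on average. Its $8K$ fullest rows (all its rows, if it has fewer) thus hold at least $gK$ cells, and they use at most $K$ columns. If there is no such fragment, take surviving fragments of the window until they hold at least $gK$ cells. They then hold at most $2gK$ cells, and so occupy at most $16K$ lines. In both cases, Lemma~\ref{lem:window} bounds the number of objects by $4K+16\delta K\le21\delta K$.
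\end{proof}

\subsection{Finding Cheap or Thick Sets}

Call a set of parallel lines $S$ \emph{short} if $|S|\le K$, and \emph{long} otherwise. The \emph{successors} of a set of columns $S$ are the following sets, whenever they are nonempty.
\begin{itemize}
\item \emph{Backbone steps:} the sets $S[t]$, provided $S$ is short.
\item \emph{Hair steps:} for each row $y$, the columns of the cells that $\textsc{Peel}(S)$ assigns to $y$.
\end{itemize}
A set is \emph{reachable} if it arises from a single line in at most $\lfloor\log_\beta N\rfloor+1$ steps. There are $n^{O(1/\eps)}$ reachable sets. We say that $E$ is \emph{exhausted} if, for every reachable $S$, the procedure $\textsc{Peel}(S)$ ends with the empty set and $S$ defines no thick set.

\begin{lemma}
\label{lem:search}
If $E$ satisfies~\eqref{eq:maxdeg} and is exhausted, then $|E\cap E^*|<dK$.
\end{lemma}

\begin{proof}
Suppose not. Since $E^*$ occupies at most $K$ lines, the graph $E\cap E^*$ has a nonempty subgraph $H$ of minimum degree at least $d$. For a set of lines $S$, let $S^*$ be the set of its lines that are vertices of $H$. We follow the potential $\Phi(S)=|S^*|^2/|S|$. Define
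\[
\gamma_b=\frac{\alpha^2K}{4L^2M},\qquad\gamma_h=\frac{\alpha^2g}{8K}.
\]
We first prove two facts about a reachable set $S$ with $S^*\neq\emptyset$.

\medskip\noindent
\emph{(B) If $S$ is short, then some successor $S'$ has $\Phi(S')\ge\gamma_b\Phi(S)$ and $|(S')^*|\ge\alpha/L$.}

At least $d|S^*|$ edges of $H$ leave $S^*$. For some $t$, at least $d|S^*|/L$ of them end in $S'=S[t]$. One line of $S^*$ has at least $d/L$ of these edges, so $|(S')^*|\ge d/L\ge\alpha/L$. Each line of $S'$ receives fewer than $2t$ of them, so also $|(S')^*|\ge d|S^*|/(2tL)$. Since $S$ defines no thick set,
\[
\Phi(S')\ge\frac{d^2|S^*|^2}{4L^2t^2|S'|}\ge\frac{d^2|S^*|^2K}{4L^2g^2|S|M}=\gamma_b\Phi(S).
\]

\noindent
\emph{(H) If $|S^*|\ge4K/\alpha$, then $S$ is long, and some successor $S'$ has $\Phi(S')\ge\gamma_h\Phi(S)$ and $|S'|\le2g|S|/K$.}

Say $S$ is a set of columns. They contain at least $d|S^*|\ge4gK$ cells of $H$, all of which $\textsc{Peel}(S)$ removes. Rule (P1) removes at most $gK$ of them, because $H$ meets at most $K$ objects. The others are assigned to at most $K$ rows. Some row $y$ therefore receives at least $d|S^*|/(2K)\ge2g$ cells of $H$, while it receives fewer than $sg$ cells in all. Hence $s>2$, so $S$ is long and $s\le2|S|/K$. The hair step at $y$ gives $|S'|\le2g|S|/K$ and $|(S')^*|\ge d|S^*|/(2K)$, which proves (H).

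\medskip
One of $\gamma_b,\gamma_h$ may be less than one, so we rescale the potential of long sets. Let $\Psi(S)=\Phi(S)$ for short $S$, and $\Psi(S)=\beta\Phi(S)/\gamma_b$ for long $S$. We start from a single vertex of $H$, where $\Psi=1$. We claim that, as long as $\Psi\ge1$, each of the allowed steps can multiply $\Psi$ by at least $\beta$. We use $\alpha^4\ge81\beta^2L^3M$ throughout.

Suppose $S$ is short, and take $S'$ from (B). If $S'$ is long, the claim is immediate. If $S'$ is short, then (H) applied to $S'$ shows that $\alpha/L\le|(S')^*|<4K/\alpha$. Thus $K>\alpha^2/(4L)$, and
\[
\gamma_b>\frac{\alpha^4}{16L^3M}\ge\beta .
\]

Suppose instead that $S$ is long. Since $\Phi(S)\ge\gamma_b/\beta$, we have
\[
|S^*|^2\ge\frac{\gamma_bK}{\beta}=\frac{\alpha^2K^2}{4\beta L^2M}\ge\frac{16K^2}{\alpha^2},
\]
so we can take $S'$ from (H). If $S'$ is short, then $\Psi$ grows by a factor of at least
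\[
\frac{\gamma_h\gamma_b}{\beta}=\frac{\alpha^4g}{32\beta L^2M}\ge\beta .
\]
If $S'$ is long, then $K<2g|S|/K$ and $|S|=|S^*|^2/\Phi(S)\le\beta K^2/\gamma_b$. These give $K<8g\beta L^2M/\alpha^2$, and so
\[
\gamma_h>\frac{\alpha^4}{64\beta L^2M}\ge\beta .
\]

This proves the claim, so some reachable set has $\Psi>N$. But $\Phi\le K$ always holds, and therefore $\Psi\le\max\{K,\,4\beta L^2M/\alpha^2\}\le N$. This is a contradiction.
\end{proof}

\subsection{Combining Them}

Algorithm~\ref{alg:shrink} works in phases. It stops as soon as the cheap sets of the current phase hold at least $gK$ cells, or its thick sets hold at least $16LgM$ cells. In either case we have seen how to obtain a solution.

\begin{algorithm}[ht]
\begin{enumerate}
\item Discard the objects that do not meet $E$, and let $M$ be the number that remain. If $M\le K$, return $E$. Otherwise set $U=\emptyset$.
\item While \textsc{Peel}, applied to the $K$ fullest columns or to the $K$ fullest rows, yields a cheap set, delete that set from $E$. Then move all cells of these columns and rows from $E$ to $U$. (If there are fewer than $K$ columns or rows, take all of them.)
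\item While $E$ is not exhausted, find a cheap or a thick set and delete it from $E$. Add each thick set found to $U$.
\item Replace $E$ by $U$. While some object contains at least one but fewer than $d$ cells of $E$, delete those cells. Start a new phase at Step~1.
\end{enumerate}
\caption{Search-and-Shrink}
\label{alg:shrink}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Consider a phase that reaches Step~4. In Step~2, \textsc{Peel} runs with $s=1$, so each removal takes fewer than $g$ cells and empties an object. When the loop ends, the $K$ fullest columns therefore hold fewer than $gM$ cells, and so do the $K$ fullest rows. Moving these cells to $U$ establishes~\eqref{eq:maxdeg}. At the end of Step~3 we have $|U|\le2gM+16LgM\le18LgM$. After Step~4, the number of objects meeting $E$ is at most
\[
\delta|U|/d\le18\delta LM/\alpha\le M/2 .
\]
Hence at most $L$ phases reach Step~4.

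Such a phase loses few cells of $E^*$. Fewer than $gK$ lie in cheap sets. By Lemma~\ref{lem:search}, fewer than $dK$ remain in $E$ after Step~3. The deletions in Step~4 remove at most $dK$ more, because $E^*$ meets at most $K$ objects. All phases together thus lose at most $3LdK$ cells of $E^*$. Since $|E^*|\ge4LdK$, a set returned in Step~1 has at least $gK$ cells. It meets at most $K$ objects, so it is a solution.

Each iteration of a loop deletes one of at most $N^2$ cells and takes $n^{O(1/\eps)}$ time, which gives the running time.
\end{proof}

We apply Lemma~\ref{lem:grid} with $A=8L\alpha=n^{1/4+\eps/2+o(1)}$ and $\lambda=O(\Delta)$, and then Lemma~\ref{lem:budget}. The resulting ratio is $\Delta^2n^{1/4+\eps/2+o(1)}$. If the condition $36\delta L\le\alpha$ fails, then $\Delta=\Omega(n^{1/4})$ and Theorem~\ref{thm:third} gives a better ratio. We have shown the following.

\begin{theorem}
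\label{thm:quarter}
For every fixed $\eps>0$, max-exposure with $n$ axis-aligned rectangles and points of depth at most $\Delta$, where $\Delta\ge1$, has a deterministic polynomial-time $O(\Delta^2n^{1/4+\eps})$-approximation.
\end{theorem}

By~\cite[Section~2]{KSS}, the dense vs random conjecture excludes a polynomial-time $O(n^{1/4-\eps})$-approximation on instances where every point has depth two. The two bounds meet.

\begin{corollary}
Assume the dense vs random conjecture, and let $2\le\Delta\le n^{o(1)}$. For max-exposure with axis-aligned rectangles and depth at most $\Delta$, the infimum of the constants $c$ that admit a polynomial-time $O(n^c)$-approximation is $1/4$.
\end{corollary}

\section{Conclusion}

We showed that max-exposure with arbitrary rectangles can be approximated within $n^{1/3+o(1)}$ without exceeding the budget. For points of subpolynomial depth, we reached the conjecturally optimal exponent $1/4$. The main remaining question is the right exponent at unrestricted depth: can deep points make rectangles strictly harder than graphs? Our arguments also depend on there being only two directions, and it would be interesting to obtain similar bounds for rotated rectangles or triangles.

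\end{document}
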